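\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\tO}{\widetilde O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
Consider $H=-\Delta+V$ on $\R^n$, $n\geq 5$, with a possible eigenvalue at
zero. Goldberg and Green proved that the wave operators are bounded on
$L^p(\R^n)$ for $1\leq p<\frac n2$, and that the range grows to $1\leq p<n$ or
$1\leq p<\infty$ when the moments of $V\phi$ of order zero, or of orders zero
and one, vanish for every zero energy eigenfunction $\phi$. We give a short
proof of this theorem. On each small dyadic frequency shell, a single Neumann
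series solves the Lippmann--Schwinger equation in the Wiener algebra, and the
three ranges of $p$ follow by interpolation. The argument is the same in every
dimension and uses no expansion of the perturbed resolvent. At low energy it
requires only $|V(x)|\les\la x\ra^{-n-}$.
\end{abstract}

\title[Wave operators with a threshold eigenvalue]{A short proof of the $L^p$
bounds for wave operators with a threshold eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Consider the operators $H_0=-\Delta$ and $H=H_0+V$ on $L^2(\R^n)$, where $V$ is
real and $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>2$. The wave operators
$$
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
$$
exist and are complete, and $F(H)P_{ac}(H)=W_\pm F(H_0)W_\pm^*$ for bounded
Borel functions $F$. Bounds for $W_\pm$ on $L^p$ therefore carry estimates for
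the free operator, such as dispersive estimates, over to $H$.

We work in dimensions $n\geq5$, where the only possible obstruction at zero
energy is an eigenvalue. In its absence, Yajima \cite{Y95,Y95b} showed that
$W_\pm$ are bounded for all $1\leq p\leq\infty$ if $V$ has enough decay and
smoothness. In its presence, Yajima \cite{Y06} and Finco and Yajima \cite{FY}
obtained the range $\frac n{n-2}<p<\frac n2$, which Yajima \cite{Y15} enlarged
to $1<p<\frac n2$. Goldberg and Green \cite{GG} reached $p=1$, and found that
cancellation in the eigenspace raises the upper limit. Yajima \cite{Y16} showed
that their cancellation conditions are also necessary.

Let $P_e$ be the orthogonal projection onto $\ker H$. As in \cite{GG}, the
notation $P_eV1=0$ means that $\int V\phi\,dx=0$ for all $\phi\in\ker H$, and
$P_eVx=0$ means that $\int xV\phi\,dx=0$ for all such $\phi$. Our purpose is to
give a simple proof of the following result.

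\begin{theorem}\label{thm:main}
Let $n\geq5$ and $n_*=\frac{n-1}{n-2}$. Suppose that
$|V(x)|\les\la x\ra^{-\beta}$ with $\beta>n+2$, and that
\begin{equation}\label{eq:Fourier}
\mathcal F\big(\la\cdot\ra^{2\sigma}V\big)\in L^{n_*}(\R^n)
\quad\text{for some }\sigma>1/n_*.
\end{equation}
Then $W_\pm$ extend to bounded operators on $L^p(\R^n)$
\begin{enumerate}[i)]
\item for $1\leq p<\frac n2$;
\item for $1\leq p<n$, if $P_eV1=0$;
\item for $1\leq p<\infty$, if $P_eV1=0$ and $P_eVx=0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{GG}, where the hypothesis is $\beta>n+3$, or
$\beta>16$ when $n=6$.

The proof in \cite{GG} takes from \cite{Y06,FY,Y15} an expansion of the
perturbed resolvent at zero, together with $L^p$ bounds for its regular terms.
The kernels of the singular terms are then estimated pointwise, with additional
arguments for $n=5,6,8,10$. Yajima \cite{Y15,Y16} treats the singular terms by
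one-dimensional weighted inequalities. Erdo\u{g}an, Green and LaMaster
\cite{EGL1,EGL2}, building on \cite{EG}, gave a streamlined proof that covers
both parities and operators of higher order. Recently Cheng, Miao and Yao
\cite{CMY} determined the exact range of $p$ for the low energy part, including
$p=\infty$, when $\beta>n+4$. In these later proofs one still splits the
inverse of a Birman--Schwinger operator into singular terms and a remainder,
controls about $n/2$ derivatives of the remainder in the spectral parameter,
and estimates the resulting operators separately. None of these steps is needed
below.

Since $W_+f=\overline{W_-\bar f}$, we consider only $W=W_-$. Write
$\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $e_\xi(x)=e^{ix\cdot\xi}$, and
let $R_0^+(\lambda^2)=(H_0-\lambda^2-i0)^{-1}$. We use the classical stationary
theory \cite{Ag,Kato,Ku} in the following form. Let $\beta>n$ and
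$s=\frac{n+1}2$. For each $\lambda>0$ the operator $I+R_0^+(\lambda^2)V$ is
invertible on $\la x\ra^sL^2$, a space which contains $L^\infty$. If
$\psi(\cdot,\xi)$ denotes the solution of the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
\big(I+R_0^+(|\xi|^2)V\big)\psi(\cdot,\xi)=e_\xi,
\end{equation}
then
\begin{equation}\label{eq:stat}
Wf(x)=(2\pi)^{-n}\int_{\R^n}\psi(x,\xi)\hat f(\xi)\,d\xi
\qquad\text{whenever }\hat f\in C_c(\R^n\setminus\{0\}).
\end{equation}

Choose smooth real functions with $\Phi^2+\Psi^2=1$, where $\Phi$ has compact
support and equals one near zero, and split $W$ into $W_<=W\Phi(H_0)^2$ and
$W_>=W\Psi(H_0)^2$. The threshold plays no part in $W_>$. For this part we
quote the same earlier result as \cite{GG} does; see \cite{Y06} for odd $n$ and
\cite[Section 6]{FY} for even $n$.

\begin{theorem}[Yajima, Finco--Yajima]\label{thm:high}
If $n\geq5$, $\beta>n+2$ and \eqref{eq:Fourier} holds, then $W_>$ is bounded on
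$L^p(\R^n)$ for all $1\leq p\leq\infty$, whether or not zero is an eigenvalue
of $H$.
\end{theorem}

The content of Theorem~\ref{thm:main} lies in $W_<$. We prove the required
bound in full, using only \eqref{eq:stat}, textbook facts about Bessel
functions and Riesz potentials, and basic functional analysis. Here and below
$\frac n{2-k}=\infty$ when $k=2$.

\begin{theorem}\label{thm:low}
Let $n\geq5$, $\beta>n$ and $k\in\{0,1,2\}$. Suppose that
\begin{equation}\label{eq:moments}
\int_{\R^n}x^\alpha V(x)\phi(x)\,dx=0
\qquad\text{for all }|\alpha|<k\text{ and all }\phi\in\ker H.
\end{equation}
If the support of $\Phi$ lies close enough to zero, then $W_<$ is bounded on
$L^p(\R^n)$ for $1\leq p<\frac n{2-k}$.
\end{theorem}

The idea is to regard $\psi(x,\cdot)$, for each fixed $x$, as a Fourier
multiplier. We show that on the shell $|\xi|\approx\mu$ its norm in the Wiener
algebra $\mathcal FL^1$ is $O(\mu^{k-2})$, uniformly in $x$. By \eqref{eq:stat}
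this is an $L^\infty$ bound for the corresponding piece of $W$. Substituting
\eqref{eq:LS} into \eqref{eq:stat} gains a factor $\mu^{n-2}$ on $L^q$ for
$q<\frac n{n-2}$. Interpolation then gives a bound that is summable over dyadic
$\mu$ when $p<\frac n{2-k}$. The estimate for $\psi$ comes from a Neumann
series, which converges once \eqref{eq:LS} has been multiplied by
$I+|\xi|^{-2}P_eV$.

Several ingredients have precedents. Inversion in a Wiener algebra was applied
to wave operators by Beceanu \cite{Bec} and Beceanu and Schlag \cite{BS}, in
three dimensions with zero regular. The representation of $W-I$ through
translates of one model operator composed with Fourier multipliers appears in
work of Yajima and his collaborators \cite{CoMY,Y22,GY}. Moment conditions are
turned into a multiplier acting on the input in \cite{EGL2}, following
Galtbayar and Yajima. Making the zero energy operator invertible by a finite
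rank correction is familiar from Jensen and Nenciu \cite{JN}. Finally, our one
oscillatory integral is the usual frequency localized half-wave kernel, and
kernels concentrated near $|x|=|y|$ are handled by Schur's test in \cite{GG} as
well. The simplification comes from estimating the whole of $\psi$ at once, one
shell at a time.

Section~\ref{sec:nocanc} contains the main argument and obtains the range
$p<\frac n2$. Section~\ref{sec:canc} brings in the moment conditions and
completes the proofs of the theorems. Two lemmas stated in
Section~\ref{sec:nocanc} are proved in Section~\ref{sec:est}.

\section{The case without cancellation}\label{sec:nocanc}

From now on $n\geq5$ and $\beta>n$, so that $V\in L^1\cap L^\infty$. Implicit
constants may depend on $n$, $V$ and the Lebesgue exponents, but not on the
frequency scale $\mu\in(0,1]$.

Let $A$ be the Wiener algebra of functions $m=\hat h$ with $h\in L^1(\R^n)$,
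normed by $\|m\|_A=\|h\|_1$. This norm is submultiplicative, and it is
unchanged by dilations and by multiplication by $e^{iz\cdot\xi}$. It dominates
both $\sup|m|$ and the norm of the multiplier $m(D)$ on every $L^p$. For $m$
supported in a fixed ball, $\|m\|_A\les\|m\|_{C^{n+1}}$.

Fix a smooth radial function $\theta$ which equals one for $|\xi|\leq1$ and
vanishes for $|\xi|\geq2$, and put $\chi(\xi)=\theta(\xi)-\theta(2\xi)$. Fix
also a radial $\eta\in C_c^\infty(\R^n\setminus\{0\})$ which equals one for
$\frac12\leq|\xi|\leq2$. We write $\chi_\mu=\chi(\cdot/\mu)$ and
$\eta_\mu=\eta(\cdot/\mu)$.

Let $R(\lambda,x)$ be the convolution kernel of $R_0^+(\lambda^2)$. Let
$G_0(x)=c_0|x|^{2-n}$ and $G_1(x)=c_1|x|^{4-n}$ be the kernels of
$(-\Delta)^{-1}$ and $(-\Delta)^{-2}$, so that $G_0*G_0=G_1$
\cite[Chapter V, \S1]{St}. Define $\rho$ by
\begin{equation}\label{eq:rho}
R(\lambda,x)=G_0(x)+\lambda^2G_1(x)+\lambda^2\rho(\lambda,x).
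\end{equation}
The corresponding convolution operators are denoted by $G_0$, $G_1$ and
$\rho_\lambda$. The next lemma contains everything we need about the free
resolvent.

\begin{lemma}\label{lem:free}
For $0<\mu\leq1$ and $x\neq0$,
\begin{equation}\label{eq:rhobound}
\big\|\eta_\mu\,\rho(|\cdot|,x)\big\|_A\les\mu\,(1+|x|^{5-n}).
\end{equation}
Moreover, for $1\leq q<\frac n{n-2}$ and $h\in L^1\cap L^q$, the function
$$
K_\mu h(x)=(2\pi)^{-n}\int_{\R^n}\eta_\mu(\xi)R(|\xi|,x)\hat h(\xi)\,d\xi
$$
satisfies $\|K_\mu h\|_q\les\mu^{n-2}\|h\|_q$.
\end{lemma}

We will solve \eqref{eq:LS} in the space $C_b$ of bounded continuous functions.
The kernels in \eqref{eq:rho} belong to $L^1+L^\infty$, and
$V\in L^1\cap L^\infty$, so $G_0V$, $G_1V$ and $\rho_\lambda V$ are bounded
operators on $C_b$. Let $\N$ be the kernel of $I+G_0V$ in $C_b$.

\begin{lemma}\label{lem:efn}
The operator $G_0V$ is compact on $C_b$, so $\N$ has finite dimension. Every
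$\phi\in\N$ satisfies $|\phi(x)|\les\la x\ra^{2-n}$ and belongs to $\ker H$.
\end{lemma}

\begin{proof}
Splitting the integral at $|x-z|=\frac12\la x\ra$ gives
\begin{equation}\label{eq:decay}
\int_{\R^n}\frac{\la z\ra^{-\beta}}{|x-z|^{n-2}}\,dz
\les\la x\ra^{2-n}+\la x\ra^{2-\beta}\les\la x\ra^{2-n}.
\end{equation}
Thus the functions $G_0Vu$ with $\|u\|_\infty\leq1$ decay uniformly. They are
equicontinuous, because $G_0\in L^1+L^2$, the functions $Vu$ are bounded in
$L^\infty\cap L^2$, and translation is continuous in $L^1$ and $L^2$.
Compactness follows from the Arzel\`a--Ascoli theorem. If $\phi=-G_0V\phi$,
then \eqref{eq:decay} gives the stated decay, so $\phi\in L^2$ because $n>4$.
Also $\Delta\phi=V\phi\in L^2$, so $\phi\in H^2$ and $H\phi=0$.
\end{proof}

Choose a real $L^2$-orthonormal basis $\{\phi_j\}$ of $\N$, and define
operators on $C_b$ by
$$
Qu=\sum_j\phi_j\int_{\R^n}V\phi_ju\,dz,\qquad L=I+G_0V+QG_1V.
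$$
(In fact $\N=\ker H$ and $Q=P_eV$, but we do not use this. If $\N=\{0\}$, then
$Q=0$.) We say that an operator $S$ on $C_b$ has a \emph{measure kernel} if
$Su(x)=\int u\,d\nu_x$, where the $\nu_x$ are complex Borel measures of
uniformly bounded total variation. Clearly $Q$ and $G_1V$ have measure kernels.

\begin{lemma}\label{lem:L}
We have $Q(I+G_0V)=0$. The operator $L$ is invertible on $C_b$, and $L^{-1}$
has a measure kernel.
\end{lemma}

Lemmas~\ref{lem:free} and~\ref{lem:L} are proved in Section~\ref{sec:est}. We
now use them to estimate $\psi$. Put
$$
m_j(\xi)=\int_{\R^n}e^{iz\cdot\xi}V(z)\phi_j(z)\,dz,\qquad
M(\mu)=\sum_j\big\|\,|\xi|^{-2}\chi_\mu m_j\big\|_A.
$$

\begin{prop}\label{prop:psi}
There is $\mu_0\in(0,1]$ such that
$$
\sup_x\|\chi_\mu\,\psi(x,\cdot)\|_A\les1+M(\mu)\qquad\text{for }0<\mu\leq\mu_0.
$$
\end{prop}

\begin{proof}
By \eqref{eq:rho} and the relation $Q(I+G_0V)=0$,
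\begin{equation}\label{eq:key}
\begin{gathered}
(I+\lambda^{-2}Q)\big(I+R_0^+(\lambda^2)V\big)=L+E_\lambda,\\
\text{where}\quad E_\lambda=\lambda^2G_1V+(\lambda^2I+Q)\rho_\lambda V.
\end{gathered}
\end{equation}
Since $Q$ has only finitely many eigenvalues, $I+\lambda^{-2}Q$ is injective
for all small $\lambda>0$.

Let $X_\mu$ be the space of functions $a(x,\xi)$ which are continuous in $x$,
vanish unless $\frac\mu2\leq|\xi|\leq2\mu$, and satisfy
$$
\|a\|:=\sup_x\|a(x,\cdot)\|_A<\infty.
$$
This is a Banach space, since $|a(x,\xi)|\leq\|a\|$. Its elements are
separately continuous, hence Borel. Operators on $C_b$ act on $a(\cdot,\xi)$
for each fixed $\xi$, with $\lambda=|\xi|$.

By Fubini's theorem,
$\|\int a(z,\cdot)\,d\nu(z)\|_A\leq\int\|a(z,\cdot)\|_A\,d|\nu|(z)$. Hence
$L^{-1}$, $Q$ and $G_1V$, which have measure kernels, are bounded on $X_\mu$
uniformly in $\mu$. Multiplication by $|\xi|^2$ has norm at most
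$\||\xi|^2\eta_\mu\|_A\les\mu^2$. Finally, $a=\eta_\mu a$ for $a\in X_\mu$, so
\eqref{eq:rhobound} gives
$$
\|\rho_{|\xi|}Va\|\les\mu\,\|a\|\,
\sup_x\int_{\R^n}(1+|x-z|^{5-n})\,|V(z)|\,dz\les\mu\,\|a\|.
$$
Therefore $E=E_{|\xi|}$ has norm $O(\mu)$ on $X_\mu$.

Now consider the function
\begin{equation}\label{eq:b}
\begin{aligned}
b(x,\xi)&=\chi_\mu(\xi)\big[(I+|\xi|^{-2}Q)e_\xi\big](x)\\
&=\chi_\mu(\xi)e^{ix\cdot\xi}+\sum_j\phi_j(x)\,|\xi|^{-2}\chi_\mu(\xi)m_j(\xi).
\end{aligned}
\end{equation}
It lies in $X_\mu$, with $\|b\|\les1+M(\mu)$. For small $\mu$ the series
\begin{equation}\label{eq:Neumann}
a=\sum_{l\geq0}(-L^{-1}E)^lL^{-1}b
\end{equation}
converges in $X_\mu$, and its sum satisfies $\|a\|\les\|b\|$ and $(L+E)a=b$.
Using \eqref{eq:key} and cancelling the injective factor $I+|\xi|^{-2}Q$, we
obtain $(I+R_0^+(|\xi|^2)V)a(\cdot,\xi)=\chi_\mu(\xi)e_\xi$. Uniqueness for
\eqref{eq:LS} shows that $a=\chi_\mu\psi$.
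\end{proof}

\begin{prop}\label{prop:Lp}
Let $k\in\{0,1,2\}$, and suppose that $M(\mu)\les\mu^{k-2}$ for $0<\mu\leq1$.
If $\Phi$ is supported in $[-\mu_0^2,\mu_0^2]$, then $W_<$ is bounded on
$L^p(\R^n)$ for $1\leq p<\frac n{2-k}$.
\end{prop}

\begin{proof}
Let $\mu\leq\mu_0$ and $T_\mu=(W-I)\chi_\mu(D)$. Given $f\in L^1\cap L^\infty$
and $z\in\R^n$, define a continuous function $f_z$ by
$\widehat{f_z}=\chi_\mu\,\psi(z,\cdot)\hat f$. By Proposition~\ref{prop:psi},
$$
\sup_z\|f_z\|_q\les\mu^{k-2}\|f\|_q,\qquad1\leq q\leq\infty.
$$
Formula \eqref{eq:stat} says that $W\chi_\mu(D)f(x)=f_x(0)$. Hence
\begin{equation}\label{eq:Linfty}
\|T_\mu f\|_\infty\les\mu^{k-2}\|f\|_\infty.
\end{equation}
On the other hand, \eqref{eq:LS} reads
$$
\psi(x,\xi)-e^{ix\cdot\xi}=-\int_{\R^n}R(|\xi|,x-z)V(z)\psi(z,\xi)\,dz.
$$
Inserting this in \eqref{eq:stat} and exchanging the absolutely convergent
integrals, we find
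$$
T_\mu f(x)=-\int_{\R^n}V(z)\,(K_\mu f_z)(x-z)\,dz.
$$
Minkowski's inequality and Lemma~\ref{lem:free} now yield
\begin{equation}\label{eq:Lq}
\|T_\mu f\|_q\les\mu^{n-2}\mu^{k-2}\|f\|_q,\qquad1\leq q<\tfrac n{n-2}.
\end{equation}
By Riesz--Thorin interpolation between \eqref{eq:Linfty} and \eqref{eq:Lq},
$$
\|T_\mu f\|_p\les\mu^{\delta}\|f\|_p,\qquad
\delta=k-2+\frac{(n-2)q}p,\qquad q\leq p<\infty.
$$
If $p<\frac n{n-2}$, take $q=p$, which gives $\delta=n-4+k>0$. If
$\frac n{n-2}\leq p<\frac n{2-k}$, take $q$ close to $\frac n{n-2}$. Then
$\delta$ is close to $k-2+\frac np$, and so is again positive.

The sum of $\chi_\mu(D)$ over $\mu=2^{-l}\mu_0$, $l\geq0$, telescopes and
converges strongly on $L^2$ to $\theta(D/\mu_0)$. Consequently
$$
W\theta(D/\mu_0)=\theta(D/\mu_0)+\sum_{l\geq0}T_{2^{-l}\mu_0}
$$
is bounded on $L^p$. So is $W_<=W\theta(D/\mu_0)\Phi(H_0)^2$, because
$\Phi(H_0)^2$ is convolution with a Schwartz function.
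\end{proof}

Since $\|m_j\|_A=\|V\phi_j\|_1$ and $\||\xi|^{-2}\chi_\mu\|_A\les\mu^{-2}$, we
always have $M(\mu)\les\mu^{-2}$. Thus $W_<$ is bounded for $1\leq p<\frac n2$
without any cancellation.

\section{The cases with vanishing moments}\label{sec:canc}

The moment conditions enter only through the size of $M(\mu)$. Each order of
vanishing gains one power of $\mu$.

\begin{prop}\label{prop:canc}
If \eqref{eq:moments} holds for some $k\in\{1,2,3\}$, then
$M(\mu)\les\mu^{k-2}$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:efn} shows that $\phi_j\in\ker H$, and that
$\la z\ra^kV\phi_j\in L^1$ because $k\leq n-2$. Apply Taylor's formula to
$e^{iz\cdot\xi}$. The terms of degree less than $k$ integrate to zero against
$V\phi_j$, leaving
$$
m_j(\xi)=\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\int_{\R^n}
(iz\cdot\xi)^ke^{itz\cdot\xi}\,V(z)\phi_j(z)\,dz\,dt.
$$
By the invariance properties of the norm,
$$
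\big\|\,|\xi|^{-2}\chi_\mu(\xi)(z\cdot\xi)^ke^{itz\cdot\xi}\big\|_A
=\mu^{k-2}\big\|\,|\xi|^{-2}\chi(\xi)(z\cdot\xi)^k\big\|_A\les\mu^{k-2}|z|^k.
$$
Integrating in $z$ and $t$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:low} and~\ref{thm:main}]
The hypothesis of Proposition~\ref{prop:Lp} always holds for $k=0$, and for
$k=1,2$ it follows from Proposition~\ref{prop:canc}. This proves
Theorem~\ref{thm:low}. Taking $k=0,1,2$ in turn, and adding the bound for $W_>$
from Theorem~\ref{thm:high}, gives parts i), ii) and iii) of
Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
The same formulas give the endpoint $p=\infty$ when \eqref{eq:moments} holds
with $k=3$; compare \cite{GG,EGL2}, and see \cite{CMY} for the optimal
condition. In this case $M(\mu)\les\mu$, so \eqref{eq:b} and \eqref{eq:Neumann}
show that $\chi_\mu\psi=L^{-1}(\chi_\mu e_\xi)+O(\mu)$ in $X_\mu$. By
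\eqref{eq:stat},
$$
\big\|W\chi_\mu(D)f-L^{-1}\chi_\mu(D)f\big\|_\infty\les\mu\|f\|_\infty.
$$
The partial sums of $\sum_l\chi_{2^{-l}\mu_0}(D)$ telescope, so they are
uniformly bounded on $L^\infty$. Hence $\|W_<f\|_\infty\les\|f\|_\infty$.
\end{rmk}

\section{Kernel estimates}\label{sec:est}

\subsection{Proof of Lemma~\ref{lem:free}}
The free resolvent kernel is
$$
R(\lambda,x)=\lambda^{n-2}g(\lambda|x|),\qquad
g(r)=\tfrac i4(2\pi r)^{1-\frac n2}H^{(1)}_{\frac n2-1}(r).
$$
Write $\tO(F(r))$ for a smooth function $u$ on $(0,\infty)$ such that
$|(r\partial_r)^lu(r)|\leq C_lF(r)$ for every $l\geq0$. The standard expansions
of Bessel and Hankel functions \cite[Chapter 9]{AS} give
\begin{align}
g(r)&=e^{ir}\,\tO\big((1+r^{2-n})\la r\ra^{-\frac{n-1}2}\big),\label{eq:g}\\
\int_{S^{n-1}}e^{ir\omega_1}\,d\omega
&=\sum_\pm e^{\pm ir}\,\tO\big(\la r\ra^{-\frac{n-1}2}\big)\label{eq:sphere}
\end{align}
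for all $r>0$, and
\begin{equation}\label{eq:gsmall}
g(r)=c_0r^{2-n}+c_1r^{4-n}+\tO(r^{5-n})
\end{equation}
for bounded $r$. The logarithms that occur when $n\geq6$ is even are absorbed
by the last term.

We begin with $\mu=1$. The operator $K_1$ has the kernel
$$
\kappa(x,y)=(2\pi)^{-n}\int_{\R^n}e^{-iy\cdot\xi}\eta(\xi)R(|\xi|,x)\,d\xi.
$$
In polar coordinates, \eqref{eq:g} and \eqref{eq:sphere} turn this into
$$
\kappa(x,y)=\frac{1+|x|^{2-n}}{(\la x\ra\la y\ra)^{\frac{n-1}2}}
\sum_\pm\int_0^\infty e^{i\lambda(|x|\pm|y|)}B_\pm(\lambda,x,y)\,d\lambda.
$$
Here $B_\pm$ vanish for $\lambda$ outside a fixed compact subset of
$(0,\infty)$, and each of their $\lambda$-derivatives is bounded uniformly in
$x$ and $y$. Integrating by parts $n$ times, we obtain
\begin{equation}\label{eq:kappa}
|\kappa(x,y)|\les(1+|x|^{2-n})\,w(x,y),\qquad
w(x,y)=\frac{\la|x|-|y|\ra^{-n}}{(\la x\ra\la y\ra)^{\frac{n-1}2}}.
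\end{equation}
The kernel $w$ is symmetric and bounded. Since
$\la r\ra\les\la x\ra\la r-|x|\ra$,
\begin{equation}\label{eq:Schur}
\int_{\R^n}w(x,y)\,dy
\les\int_0^\infty\Big(\frac{\la r\ra}{\la x\ra}\Big)^{\frac{n-1}2}
\frac{dr}{\la r-|x|\ra^n}
\les\int_\R\frac{dt}{\la t\ra^{\frac{n+1}2}}\les1.
\end{equation}
Thus $w$ maps $L^q$ to $L^q$ by Schur's test, and $L^q$ to $L^\infty$ by
H\"older's inequality. For $q<\frac n{n-2}$ we have
$1+|x|^{2-n}\in L^\infty+L^q$, so $K_1$ is bounded on $L^q$. Because
$R(\mu\lambda,x)=\mu^{n-2}R(\lambda,\mu x)$, the kernel of $K_\mu$ is
$\mu^{n-2}\mu^n\kappa(\mu x,\mu y)$. Its norm on $L^q$ is therefore
$\mu^{n-2}$ times that of $K_1$.

It remains to prove \eqref{eq:rhobound}. For $|x|\geq1$, \eqref{eq:kappa} and
\eqref{eq:Schur} give
$$
\|\eta\,R(|\cdot|,x)\|_A=\int_{\R^n}|\kappa(x,y)|\,dy\les1.
$$
In this region $G_0(x)$ and $G_1(x)$ are bounded, and $|\xi|^{-2}$ agrees with
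an element of $A$ on the support of $\eta$. So \eqref{eq:rho} implies
$\|\eta\,\rho(|\cdot|,x)\|_A\les1$. For $|x|\leq1$, \eqref{eq:gsmall} shows
that every $\xi$-derivative of $\eta(\xi)\rho(|\xi|,x)$ is $O(|x|^{5-n})$, and
hence so is its norm in $A$. Finally,
$\rho(\mu\lambda,x)=\mu^{n-4}\rho(\lambda,\mu x)$, so that
\begin{align*}
\|\eta_\mu\,\rho(|\cdot|,x)\|_A&=\mu^{n-4}\|\eta\,\rho(|\cdot|,\mu x)\|_A\\
&\les\mu^{n-4}(1+|\mu x|^{5-n})\leq\mu\,(1+|x|^{5-n}).\qquad\qed
\end{align*}

\subsection{Proof of Lemma~\ref{lem:L}}
For $\phi\in\N$ and $u\in C_b$, the symmetry of $G_0$ gives
\begin{equation}\label{eq:sym}
\int V\phi\,(I+G_0V)u\,dz=\int Vu\,(I+G_0V)\phi\,dz=0.
\end{equation}
In particular $Q(I+G_0V)=0$. Since $G_1=G_0*G_0$, we also have
$$
\int V\phi_j\,G_1V\phi\,dz=\int(G_0V\phi_j)(G_0V\phi)\,dz=\int\phi_j\phi\,dz,
$$
where Fubini's theorem applies by \eqref{eq:decay}. Thus $QG_1V$ is the
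identity on $\N$.

The operator $L-I$ is compact by Lemma~\ref{lem:efn}, so invertibility will
follow from injectivity. Suppose that $Lu=0$. Then
$\phi:=(I+G_0V)u=-QG_1Vu$ belongs to $\N$. Using $H\phi=0$, and then
\eqref{eq:sym} with $\bar\phi$ in place of $\phi$, we get
$$
-\|\nabla\phi\|_2^2=\int V\bar\phi\,\phi\,dz=\int V\bar\phi\,(I+G_0V)u\,dz=0.
$$
Hence $\phi=0$. This means that $u\in\N$, and then $u=QG_1Vu=-\phi=0$.

By the Riesz representation theorem, for each $x$ there is a measure $\nu_x$ of
total variation at most $\|L^{-1}\|$ such that $L^{-1}u(x)=\int u\,d\nu_x$ for
all continuous $u$ vanishing at infinity. Given $u\in C_b$, apply this to
$u_l=\theta(\cdot/l)u$. As $l\to\infty$ we have $Vu_l\to Vu$ in
$L^1\cap L^\infty$, so $(L-I)u_l\to(L-I)u$ uniformly. Therefore
$L^{-1}u_l=u_l-L^{-1}(L-I)u_l$ converges pointwise to $L^{-1}u$. By dominated
convergence, $L^{-1}u(x)=\int u\,d\nu_x$ for every $u\in C_b$.\qed

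\end{document}
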